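\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\boxplus}
\newcommand{\ep}{\varepsilon}
\newcommand{\tot}{{\textstyle\int}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}

\title{Superadditive hyperdoctrines and the classification of\\
cartesian linearly distributive categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
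\maketitle

\begin{abstract}
A linearly distributive category is cartesian if its two monoidal
structures are the product and the coproduct. Distributive lattices and
semi-additive categories are examples, and Kudzman-Blais and Lemay showed
that several natural hypotheses force one of these two cases. We describe
the general case: cartesian linearly distributive categories are exactly
the full subcategories, closed under finite products and coproducts, of
total categories of ``superadditive hyperdoctrines'' on semi-additive
categories.

We determine exactly when the fibers can be taken to be posets, distributive
lattices, or one constant lattice. The four resulting classes are distinct,
but the first three agree when multiplication by $2$ is invertible. We also
construct a category that is cartesian linearly distributive in two
different ways.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

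\section{Introductions}

There are two routes into this paper. Section~\ref{sec:intro1} starts from
the classification problem and states the answer. Section~\ref{sec:intro2}
starts from a single example and arrives at the same construction.

\subsection{First introduction: when does $\times$ distribute linearly over
$\sqcup$?}\label{sec:intro1}

Cockett and Seely~\cite{CS92,CS97b} introduced linearly distributive
categories to model the cut rule for two-sided sequents. The most obvious
candidates for the two connectives are the product and the coproduct. A
\emph{cartesian linearly distributive category}, or CLDC, is a category with
finite products and coproducts and a coherent natural transformation
\[ \delta\colon A\times(B\sqcup C)\longrightarrow (A\times B)\sqcup C. \]
At first these were expected to be the distributive categories. In fact a
category of both kinds is a preorder~\cite{CS97b}, and this left the problem
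of saying what the CLDCs are.

Kudzman-Blais and Lemay~\cite{KBL25} returned to this problem. They studied
two basic classes, bounded distributive lattices and semi-additive
categories. They showed that a CLDC is semi-additive if $\delta$ is
invertible or if $0\cong1$, and that every CLDC has an associated
semi-additive category. They also showed that a supposed third class, the
Kleisli categories of exception monads, does not consist of CLDCs, and they
obtained further examples from products and from a Grothendieck
construction. Kudzman-Blais~\cite{KB25} characterized CLDCs among linearly
distributive categories by an analogue of Fox's theorem, and Do\v{s}en and
Petri\'c~\cite{DP04} studied coherence for closely related categories
satisfying additional equations. To our knowledge, no construction was known
to account for all CLDCs.

We give such a construction. Its input is a semi-additive category $\cS$ and
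a presheaf $\Omega$ of linearly distributive categories on $\cS$, whose
tensors are cartesian and whose cotensors $\bp$ come with maps
\[ s^*\phi\bp t^*\phi\longrightarrow(s+t)^*\phi. \]
We call this a \emph{superadditive hyperdoctrine}. Its total category
$\tot\Omega$ is a CLDC. By an \emph{embedding} of CLDCs we mean a fully
faithful functor preserving finite products, finite coproducts and $\delta$.
For a CLDC $\X$ write $UA=A\times0$. This functor lands in the semi-additive
category associated to $\X$, and takes both $A\times B$ and $A\sqcup B$ to
$UA\oplus UB$.

\begin{thm}\label{thm:main}
Let $\X$ be a CLDC.
\begin{enumerate}[label=(\roman*)]
\item $\X$ embeds in $\tot\Omega$ for some superadditive hyperdoctrine
  $\Omega$.
\item The fibers of $\Omega$ can be taken to be posets if and only if $U$ is
  faithful.
\item They can be taken to be distributive lattices, with $\bp=\vee$, if and
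  only if $U$ is faithful and a map $s\colon UA\to UB$ lifts to $A\to B$
  whenever $\pr{s,s}$ lifts to $A\to B\sqcup B$.
\item $\Omega$ can be taken constant at a distributive lattice if and only
  if every object has an endomorphism $z$ with $Uz=0$.
\end{enumerate}
Each of these four classes properly contains the next.
\end{thm}

The gap between (i) and (iii) is controlled by a natural endomorphism $2$ of
the identity functor. Every CLDC has a canonical functor to one with lattice
fibers, and this functor is fully faithful up to powers of $2$
(Theorem~\ref{thm:isogeny}). In this sense lattices and semi-additive
categories do account for everything.

\subsection{Second introduction: superadditive functions}\label{sec:intro2}

Consider pairs $(M,\phi)$, where $M$ is a commutative monoid and
$\phi\colon M\to[0,\infty]$ satisfies $\phi(x)+\phi(y)\le\phi(x+y)$. A
morphism $(M,\phi)\to(N,\psi)$ is a homomorphism $s$ with
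$\phi(x)\le\psi(sx)$. The product of these two objects is $M\oplus N$ with
the function $\min(\phi(x),\psi(y))$. Their coproduct is $M\oplus N$ with
the function $\phi(x)+\psi(y)$, since for morphisms $s,t$ into $(P,\chi)$ we
have
\[ \phi(x)+\psi(y)\le\chi(sx)+\chi(ty)\le\chi(sx+ty). \]
The inequality $\min(a,b+c)\le\min(a,b)+c$ then supplies a linear
distributor. Three features of this example matter.
\begin{itemize}
\item The distributor comes entirely from the poset of values $[0,\infty]$.
\item Addition is not the coproduct in that poset. It becomes a coproduct
  only in the total category, and the reason is superadditivity.
\item The values need not form a poset. For a category of values,
  superadditive functions become graded commutative monoids.
\end{itemize}
Abstracting from the poset of superadditive functions on $M$ gives the
notion of superadditive hyperdoctrine, and Theorem~\ref{thm:main} says that
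every CLDC arises from one.

The third point has a further consequence. Products and coproducts are
determined by the underlying category, and in a lattice or a semi-additive
category so is $\delta$. One might therefore expect that being a CLDC is a
property of a category. We will see that $2\delta$ is always determined. But
a category of values can carry two distributors, and we use this to
construct a category that is a CLDC in two different ways
(Theorem~\ref{thm:two}).

\subsection{Outline}

In \S\ref{sec:null} we show that the semi-additive part of a CLDC acts on
all of its hom-sets. In \S\ref{sec:hyp} we define superadditive
hyperdoctrines and their total categories. The four parts of
Theorem~\ref{thm:main} are proved in
\S\S\ref{sec:cat}--\ref{sec:const}, beginning with the most general. The
classes are separated by Examples~\ref{eg:nothalf} and~\ref{eg:notconst} and
by the category with two distributors in \S\ref{sec:two}.

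\section{The null part of a CLDC}\label{sec:null}

We suppress associativity, unit and symmetry isomorphisms. Lattices are
bounded. Coproducts are written $\sqcup$, leaving $+$ for addition of
morphisms. Pairing and copairing are written $\pr{f,g}$ and $[f,g]$.

\begin{defn}[\cite{CS97b}]
A \textbf{symmetric linearly distributive category} has symmetric monoidal
structures $(\wedge,\top)$ and $(\bp,\bot)$ and a natural transformation
$\delta_{A,B,C}\colon A\wedge(B\bp C)\to(A\wedge B)\bp C$. Write
$\delta'\colon(A\bp B)\wedge C\to A\bp(B\wedge C)$ for its conjugate by the
symmetries. The axioms are:
\begin{enumerate}[label=(L\arabic*)]
\item $\delta_{\top,B,C}=1$.
\item $\delta_{A,B,\bot}=1$.
\item $\delta_{A\wedge A',B,C}
  =\delta_{A,A'\wedge B,C}\,(1\wedge\delta_{A',B,C})$.
\item $\delta_{A,B,C\bp D}=(\delta_{A,B,C}\bp1)\,\delta_{A,B\bp C,D}$.
\item $(\delta'\bp1)\delta=(1\bp\delta)\delta'\colon
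  (A\bp B)\wedge(C\bp D)\to A\bp(B\wedge C)\bp D$.
\item $\delta'(\delta\wedge1)=\delta(1\wedge\delta')\colon
  A\wedge(B\bp C)\wedge D\to(A\wedge B)\bp(C\wedge D)$.
\end{enumerate}
It is a \textbf{CLDC} if $(\wedge,\top)=(\times,1)$ is cartesian and
$(\bp,\bot)=(\sqcup,0)$ is cocartesian.
\end{defn}

Whenever $\top$ is terminal and $\bot$ is initial, there are projections
$\pi_i$ out of $\wedge$ and injections $\iota_i$ into $\bp$. Naturality
together with (L2) and (L1) gives
\begin{equation}\label{eq:basic}
  \delta\,(1\wedge\iota_1)=\iota_1,\qquad(\pi_2\bp1)\,\delta=\pi_2.
\end{equation}

Fix a CLDC $\X$. We use two general results about linearly distributive
categories, both recalled in~\cite[\S2]{KBL25}. First, $\bot\wedge-$ is left
adjoint to $\top\bp-$ (\cite[Lemma~4.4]{CS97b} and
\cite[Proposition~A.7]{CS99}). Second, a map $\bot\to\top$ induces two maps
$A\wedge B\to A\bp B$, one using $\delta$ and one using $\delta'$, and these
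agree for all $A,B$ if they agree for $A=\bot$ and
$B=\top$~\cite[Lemma~6.2]{CS97a}. In $\X$ this hypothesis holds because
$0\times1$ is initial. Hence the \emph{mix map}
\begin{equation}\label{eq:mix}
  m=(\pi_1\sqcup1)\,\delta_{A,0,B}\,(1\times\iota_2)\colon
  A\times B\to A\sqcup B
\end{equation}
commutes with the symmetries.

\begin{defn}
An object of $\X$ is \textbf{null} if it admits a map to $0$. Let $\cS_\X$
be the full subcategory of null objects. Put $UA=A\times0$, and let
$\ep_A\colon UA\to A$ be the projection.
\end{defn}

By the adjunction above, $U$ preserves finite coproducts. In particular
$0\times0$ is initial, so its two projections agree, and any object has at
most one map to $0$. It follows that $0$ is a zero object of $\cS_\X$, and
that $U\colon\X\to\cS_\X$ is right adjoint to the inclusion, with counit
$\ep$. Thus $U$ also preserves finite products, $\ep_A$ is invertible for
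null $A$, and $U\ep_A=\ep_{UA}$. For null $A$ and any $B$, write
$0\colon A\to B$ for the map factoring through $0$.

\begin{defn}
Let $e_A=\delta_{A,0,A}\pr{1,\iota_2}\colon A\to UA\sqcup A$. For
$f\colon A\to B$ and $u\colon UA\to UB$, put
\[ f+u=[\ep_Bu,f]\,e_A\colon A\to B. \]
For parallel maps $g,h$ in $\cS_\X$, put $g+h=g+Uh$.
\end{defn}

The subterminality of $0$, the mix property and the semi-additive category
associated to $\X$ are due to~\cite{KBL25}. What we need in addition is the
action just defined.

\begin{lem}\label{lem:action}
The category $\cS_\X$ is semi-additive with the addition above, and:
\begin{enumerate}[label=(\alph*)]
\item $h(f+u)k=hfk+(Uh)\,u\,(Uk)$.
\item $f+0=f$. If $A$ is null, then $0+u=\ep_Bu\ep_A^{-1}$.
\item $U(f+u)=Uf+u$.
\item $(f+u)+v=f+(u+v)$.
\item $f+Ug=g+Uf$ for parallel maps $f,g$.
\item $U\delta_{A,B,C}$ is the identity matrix of $UA\oplus UB\oplus UC$.
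\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is naturality of $e$ and $\ep$. For (b), the second equation
in~\eqref{eq:basic} gives
\[ f+0=[\,!,f]\,(\pi_2\sqcup1)\,\delta\pr{1,\iota_2}=[\,!,f]\,\iota_2=f. \]
If $p\colon A\to0$, then $\iota_2\circ0=\iota_1p\colon A\to0\sqcup B$. So
naturality of $\delta$ and the first equation in~\eqref{eq:basic} give
\[ 0+u=[\ep_Bu,1]\,\delta_{A,0,B}\pr{1,\iota_1p}
   =\ep_Bu\pr{1,p}=\ep_Bu\ep_A^{-1}. \]

Thus the hom-sets of $\cS_\X$ carry binary operations, preserved by
composition, with the zero maps as two-sided units. On a coproduct in
$\cS_\X$ we have $\iota_1[1,0]+\iota_2[0,1]=1$, as one checks on each
injection. Hence coproducts in $\cS_\X$ are biproducts, and $+$ is the usual
commutative and associative addition.

For (c) it suffices to compose with $\ep_B$. By (a), both sides become
$f\ep_A+u\,\ep_{UA}$.

For (d), let $F=[0,f]\colon UA\sqcup A\to B$. Let
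$w\colon U(UA\sqcup A)\to UB$ have components $w\,U\iota_1=v\,\ep_{UA}$ and
$w\,U\iota_2=u$. By (a) and (b) we have $F+w=[\ep_Bv,f+u]$, so
$(F+w)e_A=(f+u)+v$. On the other hand, (a) gives
$(F+w)e_A=Fe_A+w\,Ue_A$, and $Fe_A=f+0=f$. By definition
$e_A=\iota_2+(U\iota_1)\ep_{UA}^{-1}$, so (c) gives $w\,Ue_A=u+v$.

For (e), we have $f+Ug=[g,f]\,m\,\pr{1,1}$, and $m$ commutes with the
symmetries.

For (f), the equations~\eqref{eq:basic} determine every entry of the matrix
except the one from $UC$ to $UA$. That entry is natural in $A$, so it
factors through $U0\cong0$.
\end{proof}

Write $2_A=1_A+1_{UA}\colon A\to A$. By (a) this is natural in $A$, and
$2f=f+Uf$.

\begin{cor}\label{cor:two}
If $Uf=Ug$, then $2f=2g$.
\end{cor}

\begin{proof}
By (e), $f+Uf=f+Ug=g+Uf=g+Ug$.
\end{proof}

\begin{rmk}
The sum $f+Ug$ is the convolution of proofs familiar from the semantics of
classical logic~\cite{DP04,FP07,Str07}. Identity (e) has the same form as
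the axiom for Drinfeld's quasi-ideals~\cite{Dri21}.
\end{rmk}

\section{Superadditive hyperdoctrines}\label{sec:hyp}

\begin{defn}
A \textbf{predicate category} is a symmetric linearly distributive category
in which $(\wedge,\top)$ is cartesian and $\bot$ is a strict initial object.
\end{defn}

\begin{defn}
A \textbf{superadditive hyperdoctrine} on a semi-additive category $\cS$
consists of:
\begin{itemize}
\item A functor $\Omega$ from $\cS^{\mathrm{op}}$ to predicate categories
  and functors preserving all the structure strictly. We write $s^*$ for
  $\Omega(s)$.
\item For $s,t\colon M\to N$, maps
  $\mu^\phi_{s,t}\colon s^*\phi\bp t^*\phi\to(s+t)^*\phi$, natural in
  $\phi\in\Omega(N)$.
\end{itemize}
These must satisfy:
\begin{enumerate}[label=(S\arabic*)]
\item $\mu_{s,0}\,\iota_1=1$ and $\mu_{0,t}\,\iota_2=1$.
\item $r^*\mu^\phi_{s,t}=\mu^\phi_{sr,tr}$ and
  $\mu^{r^*\phi}_{s,t}=\mu^\phi_{rs,rt}$.
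\item $\mu_{s,t}^{\phi\bp\psi}=\mu_{s,t}^\phi\bp\mu_{s,t}^\psi$, after
  interchanging the two middle factors.
\end{enumerate}
The \textbf{total category} $\tot\Omega$ has objects $(M,\phi)$ with
$\phi\in\Omega(M)$. A morphism $(M,\phi)\to(N,\psi)$ is a pair $(s,\alpha)$
with $s\colon M\to N$ and $\alpha\colon\phi\to s^*\psi$.
\end{defn}

Presheaves of linearly distributive categories are the representable case of
the virtual linear hyperdoctrines of~\cite{Shu20}, where they are used to
put linearly distributive structures on categories of objects with
predicates. The additional datum here is $\mu$, whose role is that of the
natural monoid structure in the dual of Fox's theorem~\cite{Fox76}. When the
fibers are posets, it amounts to the inequality
$s^*\phi\bp t^*\phi\le(s+t)^*\phi$.

\begin{thm}\label{thm:total}
For a superadditive hyperdoctrine $\Omega$ on $\cS$, the category
$\tot\Omega$ is a CLDC, with
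\begin{align*}
(M,\phi)\times(N,\psi)&=(M\oplus N,\ \pi_1^*\phi\wedge\pi_2^*\psi),
  &1&=(0,\top),\\
(M,\phi)\sqcup(N,\psi)&=(M\oplus N,\ \pi_1^*\phi\bp\pi_2^*\psi),
  &0&=(0,\bot).
\end{align*}
Its null part is equivalent to $\cS$, and under this equivalence $U$ is the
projection.
\end{thm}

\begin{proof}
Each line defines a symmetric monoidal structure, by the monoidal
Grothendieck construction over a cartesian base~\cite{Shu08,MV20}. Define
the distributor for three objects over $M,N,P$ to be the distributor of the
fiber $\Omega(M\oplus N\oplus P)$. It is natural because it is natural in
each fiber and is preserved by reindexing. Each of (L1)--(L6) is an instance
of the same axiom in the fiber over the biproduct of all the objects
involved.

The first structure is cartesian, since $\oplus$ and $\wedge$ are products
and reindexing preserves $\wedge$. The unit of the second is initial, so it
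has injections. The first injection is
$(\iota_1,\ \iota_1\colon\phi\to\phi\bp0^*\psi)$, and the second is similar.
We must show that they form a coproduct diagram.

Given $(s,\alpha)\colon(M,\phi)\to(P,\chi)$ and
$(t,\beta)\colon(N,\psi)\to(P,\chi)$, define their copairing to be
\[ \bigl(s\pi_1+t\pi_2,\ \
   \mu^\chi_{s\pi_1,t\pi_2}\,(\pi_1^*\alpha\bp\pi_2^*\beta)\bigr). \]
By (S2) and (S1), its composite with the first injection is
$(s,\mu_{s,0}\,\iota_1\alpha)=(s,\alpha)$, and similarly for the second.
Copairing commutes with postcomposition, by naturality of $\mu$ and (S2).
For uniqueness it therefore suffices to show that the copairing of the two
injections is the identity. Its first component is
$\iota_1\pi_1+\iota_2\pi_2=1$. By (S3) and (S2), its second component is
\[ (\mu^\phi_{\pi_1,0}\,\iota_1)\bp(\mu^\psi_{0,\pi_2}\,\iota_2), \]
which is the identity by (S1).

Finally, $\bot$ is strict initial. So the null objects are those isomorphic
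to some $(M,\bot)$, these form a category equivalent to $\cS$, and
$(M,\phi)\times(0,\bot)\cong(M,\bot)$.
\end{proof}

Consequently every full subcategory of $\tot\Omega$ closed under finite
products and coproducts is a CLDC.

Our examples come from a single category of values. In a predicate category
define
\[ \med=\pr{\pi_1\bp\pi_1,\ \pi_2\bp\pi_2}\colon
   (A\wedge B)\bp(A'\wedge B')\to(A\bp A')\wedge(B\bp B'). \]
Call the category \textbf{medial} if
\begin{equation}\label{eq:medial}
  \delta_{A\bp A',\,B\bp B',\,C\bp C'}\circ\med
  =(\med\bp1)\circ(\delta_{A,B,C}\bp\delta_{A',B',C'})
\end{equation}
as maps out of $(A\wedge(B\bp C))\bp(A'\wedge(B'\bp C'))$. This is automatic
for posets. Compatibility laws of this kind occur in~\cite{Str07,KB25}, and
the next lemma is a graded relative of the construction in~\cite{KB25}.

\begin{lem}\label{lem:graded}
Let $\K$ be a medial predicate category. For a commutative monoid $M$, let
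$\Omega_\K(M)$ be the category of $M$-graded commutative monoids in
$(\K,\bp,\bot)$. Then $\Omega_\K$ is a superadditive hyperdoctrine on the
category of commutative monoids, with all structure defined degreewise.
\end{lem}

\begin{proof}
An object of $\Omega_\K(M)$ is a family $\phi(x)$, for $x\in M$, with
associative and commutative maps $\phi(x)\bp\phi(y)\to\phi(x+y)$ having
$\bot\to\phi(0)$ as a unit. Products of such objects are degreewise, with
multiplication $\med$ followed by the product of the multiplications. They
also have a degreewise symmetric monoidal structure $\bp$, whose unit is
strict initial. By~\eqref{eq:medial} and naturality, the degreewise $\delta$
preserves multiplication. So $\Omega_\K(M)$ is a predicate category.

Reindexing is precomposition. Define $\mu^\phi_{s,t}$ in degree $x$ to be
the multiplication $\phi(sx)\bp\phi(tx)\to\phi(sx+tx)$. This is a morphism
of graded monoids by commutativity and associativity. Axiom (S1) is the unit
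law, and (S2) and (S3) hold by definition.
\end{proof}

\begin{eg}\label{eg:values}
For the lattice $\K=\{\bot<\top\}$, the total category $\mathsf{Idl}$
consists of commutative monoids $M$ with an \emph{ideal}, that is, a
possibly empty subset $I$ with $I+M\subseteq I$. For
$\K=([0,\infty],\min,+)$, it is the category $\mathsf{Sadd}$ of
superadditive functions from \S\ref{sec:intro2}.
\end{eg}

The first of these already shows how varied the hom-sets of a CLDC can be.

\begin{cor}
A small category $\C$ is equivalent to a full subcategory of a CLDC if and
only if its hom-sets admit commutative semigroup structures preserved by
composition on both sides. (Empty semigroups are allowed.)
\end{cor}

\begin{proof}
In a CLDC, $(f,g)\mapsto f+Ug$ is such a structure by
Lemma~\ref{lem:action}. Conversely, the functor category
$[\C^{\mathrm{op}},\mathsf{Idl}]$ is a CLDC pointwise. A commutative
semigroup $H$ is an ideal in the monoid $H_+$ obtained by adjoining a new
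zero. Send $A$ to the functor $(\C(-,A)_+,\C(-,A))$. A morphism between two
such functors is determined by its restriction to the ideals. By the Yoneda
lemma this restriction is composition with a unique map of $\C$, and every
map of $\C$ occurs because composition is additive.
\end{proof}

\section{Categorical fibers: the embedding theorem}\label{sec:cat}

We now construct a superadditive hyperdoctrine $\Omega_\X$ on $\cS_\X$ from
an arbitrary CLDC $\X$. We identify $U(A\times B)$ and $U(A\sqcup B)$ with
$UA\oplus UB$.

\begin{defn}
For $M\in\cS_\X$, the category $\Omega_\X(M)$ is given as follows.
\begin{itemize}
\item An object is a pair $(A,x)$ with $A\in\X$ and $x\colon M\to UA$.
\item A morphism $(A,x)\to(B,y)$ is a class $\{f,r\}$ of pairs
  $f\colon A\to B$ and $r\colon M\to UB$ with $(Uf)x+r=y$. The equivalence
  relation is generated by
  \begin{equation}\label{eq:rel}
    (f+u,\ r)\sim(f,\ ux+r)\qquad\text{for }u\colon UA\to UB.
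  \end{equation}
\item Composition is $\{g,r'\}\{f,r\}=\{gf,\ (Ug)r+r'\}$, with identities
  $\{1,0\}$.
\end{itemize}
\end{defn}

\begin{lem}
These categories form a superadditive hyperdoctrine on $\cS_\X$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:action} throughout. Composition
respects~\eqref{eq:rel} in $f$ because $g(f+u)=gf+(Ug)u$. It respects it in
$g$ because
\[ \bigl(gf+v\,Uf,\ (Ug+v)r+r'\bigr)\sim
   \bigl(gf,\ v(Uf)x+(Ug)r+vr+r'\bigr)=\bigl(gf,\ (Ug)r+vy+r'\bigr). \]
It is associative and unital already on representatives. Put
\[ (A,x)\wedge(B,y)=(A\times B,\pr{x,y}),\qquad
   (A,x)\bp(B,y)=(A\sqcup B,\pr{x,y}), \]
with $\top=(1,0)$ and $\bot=(0,0)$. These operations take morphisms
$\{f,r\}$ and $\{g,r'\}$ to $\{f\times g,\pr{r,r'}\}$ and
$\{f\sqcup g,\pr{r,r'}\}$. They are well defined because
\[ (f+u)\times g=(f\times g)+(u\oplus0),\qquad
   (f+u)\sqcup g=(f\sqcup g)+(u\oplus0), \]
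as one sees by composing with projections and injections respectively.

The functor $U$ takes each associator, unitor, symmetry and distributor
$\kappa$ of $\X$ to the corresponding canonical isomorphism of biproducts.
For distributors this is Lemma~\ref{lem:action}(f). Hence the maps
$\{\kappa,0\}$ are natural transformations in $\Omega_\X(M)$, and they
inherit all the coherence axioms. The same applies to projections and
diagonals, so $\wedge$ is cartesian.

The only pair representing a map $\bot\to(B,y)$ is $(!,y)$, so $\bot$ is
initial. Suppose there is a map $(A,x)\to\bot$. Then $A$ is null, and the
composite $(A,x)\to\bot\to(A,x)$ is
\[ \{0,x\}=\{0+1_{UA},0\}=\{1_A,0\}. \]
So $\bot$ is strict.

Define $s^*(A,x)=(A,xs)$ and $s^*\{f,r\}=\{f,rs\}$. This is strictly
functorial and preserves all the structure. Finally, use the codiagonal
$\nabla$ of $A$ to define
\[ \mu_{s,t}=\{\nabla,0\}\colon(A\sqcup A,\pr{xs,xt})\to(A,xs+xt). \]
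Both sides of its naturality square at $\{f,r\}$ equal
$\{f\nabla,rs+rt\}$. Axiom (S2) holds by definition. Axioms (S1) and (S3)
follow from the corresponding equations for codiagonals in $\X$.
\end{proof}

\begin{thm}\label{thm:embed}
The functor $E\colon\X\to\tot\Omega_\X$ defined by $EA=(UA,(A,1))$ and
$Ef=(Uf,\{f,0\})$ is an embedding.
\end{thm}

\begin{proof}
A morphism $EA\to EB$ is a pair $(s,\{f,r\})$ with $r\colon UA\to UB$ and
$Uf+r=s$. Send it to $f+r\colon A\to B$. This respects~\eqref{eq:rel} by
Lemma~\ref{lem:action}(d). It is inverse to $E$, because $f+0=f$,
$U(f+r)=s$ and $\{f+r,0\}=\{f,r\}$. So $E$ is fully faithful.

By the formulas in Theorem~\ref{thm:total},
\[ EA\times EB=\bigl(UA\oplus UB,\ (A\times B,\pr{\pi_1,\pi_2})\bigr)
   =E(A\times B), \]
with projections $E\pi_1$ and $E\pi_2$. The same calculation applies to
coproducts and to the two units. The distributor at $EA,EB,EC$ is
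$(1,\{\delta,0\})=E\delta$.
\end{proof}

This proves Theorem~\ref{thm:main}(i). In the next three sections we use
that any embedding commutes with $U=-\times0$ and is fully faithful on null
objects. Each condition on $U$ in Theorem~\ref{thm:main} therefore passes
from a CLDC to any CLDC embedded in it.

\section{Posetal fibers: concrete CLDCs}\label{sec:pos}

Let $P_\X(M)$ be the poset reflection of $\Omega_\X(M)$. Thus
$(A,x)\le(B,y)$ if and only if $(Uf)x+r=y$ for some $f$ and $r$. All the
structure descends, so $P_\X$ is a superadditive hyperdoctrine. The functor
$\tot\Omega_\X\to\tot P_\X$ is full and preserves finite products, finite
coproducts and $\delta$.

\begin{thm}\label{thm:pos}
For a CLDC $\X$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $U$ is faithful.
\item Every projection $A\times0\to A$ is an epimorphism.
\item $\X$ embeds in $\tot\Omega$ for some $\Omega$ with posetal fibers.
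\end{enumerate}
\end{thm}

\begin{proof}
A right adjoint is faithful exactly when its counit is componentwise epic,
so (i) and (ii) are equivalent. The composite $\X\to\tot P_\X$ is full by
Theorem~\ref{thm:embed}. It identifies parallel maps $f,g$ exactly when
$Uf=Ug$, so (i) implies (iii). Conversely, if the fibers are posets then the
projection from $\tot\Omega$ is faithful.
\end{proof}

We call such a CLDC \textbf{concrete}.

\begin{cor}\label{cor:unique}
If $\delta^0$ and $\delta^1$ both make the same category a CLDC, then
$2\delta^0=2\delta^1$, where $2$ is computed from either structure. If the
category is concrete, then $\delta^0=\delta^1$.
\end{cor}

\begin{proof}
The functor $U$ depends only on the category, and $U\delta^0=U\delta^1$ by
Lemma~\ref{lem:action}(f). Apply Corollary~\ref{cor:two}.
\end{proof}

\section{Lattice fibers: inverting two}\label{sec:lat}

A distributive lattice is a predicate category with $\bp=\vee$. A presheaf
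of distributive lattices is superadditive exactly when it is monotone, in
the sense that $s^*\phi\le(s+t)^*\phi$. We pass from posets to lattices by
an analogue of the reticulation of a commutative ring~\cite{Sim80}.

\begin{lem}\label{lem:ret}
In a posetal predicate category, write $n\psi$ for the $n$-fold cotensor of
$\psi$. Put $\phi\sqsubseteq\psi$ if $\phi\le n\psi$ for some $n\ge1$. Then
$\sqsubseteq$ is a preorder, and its poset reflection is a distributive
lattice with meet $\wedge$ and join $\bp$.
\end{lem}

\begin{proof}
Two applications of $\delta$ give
\begin{equation}\label{eq:riesz}
  \phi\wedge(\psi\bp\chi)\le\phi\wedge\bigl((\phi\wedge\psi)\bp\chi\bigr)
  \le(\phi\wedge\psi)\bp(\phi\wedge\chi).
\end{equation}
Transitivity of $\sqsubseteq$ follows from monotonicity of $\bp$. Since
$\bot$ is least, $\phi\bp\psi$ is an upper bound of $\phi$ and $\psi$. It is
a join for $\sqsubseteq$, because $\phi\le n\chi$ and $\psi\le m\chi$ imply
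$\phi\bp\psi\le(n+m)\chi$. Repeated use of~\eqref{eq:riesz} gives
$n\phi\wedge m\psi\le nm(\phi\wedge\psi)$, so $\wedge$ is a meet for
$\sqsubseteq$. Finally, \eqref{eq:riesz} becomes the distributive law.
\end{proof}

Applying this to each fiber of $P_\X$ gives a superadditive hyperdoctrine
$L_\X$ with lattice fibers. The composite $H\colon\X\to\tot L_\X$ preserves
finite products, finite coproducts and $\delta$.

\begin{thm}\label{thm:isogeny}
Let $\X$ be any CLDC.
\begin{enumerate}[label=(\roman*)]
\item If $Hf=Hg$, then $2f=2g$.
\item A map $s\colon UA\to UB$ underlies a morphism $HA\to HB$ if and only
  if, for some $k\ge0$, the map $\pr{s,\dots,s}$ lifts to a morphism from
  $A$ to the coproduct of $2^k$ copies of $B$. In that case $2^ks$ lifts to
  a morphism $A\to B$.
\end{enumerate}
\end{thm}

\begin{proof}
If $Hf=Hg$ then $Uf=Ug$, so (i) is Corollary~\ref{cor:two}. The map $s$
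underlies a morphism $HA\to HB$ exactly when $(A,1)\le n(B,s)$ in
$P_\X(UA)$ for some $n$. We may increase $n$ to a power of $2$. The
inequality says that $Uf+r=\pr{s,\dots,s}$ for some $r$ and some $f$ from
$A$ to the $n$-fold coproduct of $B$. Then $f+r$ is a lift of
$\pr{s,\dots,s}$. Conversely, a lift witnesses the inequality with $r=0$.
Composing a lift with the codiagonal gives a lift of $ns$.
\end{proof}

\begin{thm}\label{thm:lat}
A CLDC embeds in $\tot\Omega$ for some $\Omega$ with lattice fibers if and
only if it is concrete and satisfies the following \emph{halving condition}:
if $\pr{s,s}$ lifts to a morphism $A\to B\sqcup B$, then $s$ lifts to a
morphism $A\to B$.
\end{thm}

\begin{proof}
With lattice fibers, $\tot\Omega$ is concrete. It satisfies the halving
condition because $\pr{s,s}^*(\pi_1^*\psi\vee\pi_2^*\psi)=s^*\psi$.
Conversely, if $U$ is faithful then so is $H$. If the halving condition
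holds, applying it $k$ times to the lift in Theorem~\ref{thm:isogeny}(ii)
shows that $H$ is full.
\end{proof}

\begin{cor}
If $2_A$ is invertible for every $A$, then $H$ is an embedding. In
particular this holds if $f+Uf=f$ for all $f$.
\end{cor}

\begin{proof}
Corollary~\ref{cor:two} shows that $U$ is faithful. If
$g\colon A\to B\sqcup B$ lifts $\pr{s,s}$, then $2_B^{-1}\nabla g$ lifts
$s$.
\end{proof}

\begin{eg}\label{eg:nothalf}
The category $\mathsf{Sadd}$ is concrete but fails the halving condition.
Take $A=(\N,\,n\mapsto2n)$ and $B=(\N,\,n\mapsto n)$. The diagonal is a
morphism $A\to B\sqcup B$, but the identity of $\N$ is not a morphism
$A\to B$. Replacing $2n$ by $2^kn$ shows that the exponent in
Theorem~\ref{thm:isogeny}(ii) cannot be bounded.
\end{eg}

\section{Constant fibers: products of the two basic examples}
\label{sec:const}

The constant presheaf on $\cS$ at a distributive lattice $\Lambda$ is
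superadditive, and its total category is $\cS\times\Lambda$. The poset
reflection $\Lambda_\X$ of any CLDC $\X$ is a distributive lattice,
by~\eqref{eq:riesz}. The canonical functor
$\X\to\cS_\X\times\Lambda_\X$ preserves finite products, finite coproducts
and $\delta$.

\begin{thm}\label{thm:const}
For a CLDC $\X$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\X\to\cS_\X\times\Lambda_\X$ is an embedding.
\item $\X$ embeds in the product of a semi-additive category and a
  distributive lattice.
\item Every object $A$ has an endomorphism $z_A$ with $Uz_A=0$.
\end{enumerate}
They hold whenever $\cS_\X$ is additive.
\end{thm}

\begin{proof}
Clearly (i) implies (ii). In $\cS\times\Lambda$ we can take $z=(0,1)$, so
(ii) implies (iii). Assume (iii), and suppose there is a map
$h\colon A\to B$. Then $z=hz_A$ satisfies $Uz=0$. For $s\colon UA\to UB$ and
$f\colon A\to B$, Lemma~\ref{lem:action} gives
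\[ U(z+s)=s,\qquad z+Uf=f+Uz=f. \]
So $U$ is bijective on every nonempty hom-set, which is (i). If $\cS_\X$ is
additive, take $z_A=1_A+(-1_{UA})$.
\end{proof}

\begin{eg}\label{eg:notconst}
The category $\mathsf{Idl}$ has lattice fibers but fails (iii): the zero
homomorphism is not an endomorphism of $(\N,\{1,2,\dots\})$.
\end{eg}

\section{A category with two distributors}\label{sec:two}

It remains to produce a CLDC that is not concrete. By
Corollary~\ref{cor:unique}, a category with two distributors will do. We
first construct a category of values with this property.

Fix a field $k$, and let $\K_0$ be the opposite of the category of augmented
commutative $k$-algebras. Write $\epsilon$ for augmentations and $\ol A$ for
the augmentation ideal of $A$, and put $\ol a=a-\epsilon(a)$. The category
$\K_0$ has zero object $\top=k$ and products $A\wedge B=A\otimes B$. Define
\[ B\bp C=k\oplus(\ol B\otimes\ol C), \]
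where the augmentation ideal has square zero. This operation is functorial
and coherently associative and symmetric, and $f\bp g$ is zero if $f$ or $g$
is.

Let $\K$ be obtained from $\K_0$ by adjoining a new strict initial object
$\bot$, so that $A\wedge\bot=\bot$. Extend $\bp$ by making $\bot$ its unit
and declaring the injections $B\to B\bp C\leftarrow C$ to be zero for
$B,C\in\K_0$. Then an iterated cotensor of morphisms, whose domain is not
$\bot$, is zero as soon as one factor is zero or has the form $\bot\to C$
with $C\ne\bot$. It follows that $\bp$ remains functorial and that its
associator and symmetry remain natural. So $(\K,\bp,\bot)$ is symmetric
monoidal.

For each algebra $A$ let $q_A\colon A\to A$ be one of the following, with
the same choice for all $A$:
\[ q(a)=a\qquad\text{or}\qquad q(a)=\epsilon(a)1. \]
In either case $q$ is natural and idempotent, and
$q_{A\otimes A'}=q_A\otimes q_{A'}$. For $A,B,C\in\K_0$, let
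$\delta^q_{A,B,C}$ be given by the algebra map
\begin{equation}\label{eq:theta}
  (A\otimes B)\bp C\longrightarrow A\otimes(B\bp C),\qquad
  \ol{a\otimes b}\otimes c\longmapsto q(a)\otimes(\ol b\otimes c)
  \quad(c\in\ol C).
\end{equation}
This is well defined because $a\otimes b\mapsto q(a)\otimes\ol b$ kills $1$.
It is an algebra map because the ideal $A\otimes(\ol B\otimes\ol C)$ has
square zero.

When some argument is $\bot$, define $\delta^q$ as follows. If $A=\bot$ or
$B=C=\bot$, its domain is initial. If $C=\bot$, it is the identity. If
$B=\bot$, it is the projection $A\wedge C\to C$.

\begin{lem}\label{lem:K}
For either choice of $q$, the maps $\delta=\delta^q$ make $\K$ a medial
predicate category.
\end{lem}

\begin{proof}
For $A,B,C\in\K_0$, formula~\eqref{eq:theta} gives
\begin{equation}\label{eq:three}
  \delta\,(1\wedge0)=0,\qquad(\pi_1\bp1)\,\delta=0,\qquad
  (\pi_2\bp1)\,\delta=\pi_2.
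\end{equation}
The second equation also holds when $B=\bot$, and the third holds for all
objects of $\K$.

\emph{Naturality.} For morphisms of $\K_0$ this is clear. For a map out of
$\bot$ in one variable, either the naturality square starts at $\bot$, or
both of its composites are zero by the first equation in~\eqref{eq:three}.

\emph{The axioms, when all objects lie in $\K_0$.} Axioms (L1) and (L2) are
immediate for all objects of $\K$. We compute the others on algebras. The
two sides of (L3), (L4) and (L6) are respectively given by
\begin{align*}
\ol{a\otimes a'\otimes b}\otimes c
  &\longmapsto q(a)\otimes q(a')\otimes(\ol b\otimes c),\\
\ol{a\otimes b}\otimes c\otimes d
  &\longmapsto q(a)\otimes(\ol b\otimes c\otimes d),\\
\ol{a\otimes b}\otimes\ol{c\otimes d}
  &\longmapsto q(a)\otimes(\ol b\otimes\ol c)\otimes q(d).
\end{align*}
The first uses that $q$ respects $\otimes$, and the second that $q^2=q$. In
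(L5), if $q$ is the identity then both sides send
$a\otimes\ol{b\otimes c}\otimes d$ to
$(a\otimes\ol b)\otimes(\ol c\otimes d)$. For the other choice of $q$, both
send it to zero.

\emph{The axioms, when some object is $\bot$.} We may assume that the domain
is not $\bot$.
\begin{itemize}
\item In (L3), both sides are the identity if $C=\bot$, and the projection
  to $C$ if $B=\bot$.
\item In (L4), the cases $C=\bot$ and $D=\bot$ follow from (L2). The case
  $B=\bot$ is the third equation in~\eqref{eq:three}.
\item In (L5), the cases $A=\bot$ and $D=\bot$ follow from (L2). Suppose
  $A,D\in\K_0$ and $B=\bot$. The right side factors through the injection
  $A\to A\bp D$, so it is zero. The left side is
  $(\pi_1\bp1)\delta_{A,C,D}$, which is zero by~\eqref{eq:three}. The case
  $C=\bot$ is symmetric.
\item In (L6), both sides are the projection to $C\wedge D$ if $B=\bot$, and
  the projection to $A\wedge B$ if $C=\bot$.
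\end{itemize}

\emph{The medial law.} The two sides of~\eqref{eq:medial} agree after
precomposition with either injection, by naturality of $\delta$. So they
agree if either factor of the domain is $\bot$. Both are $\med$ if
$C=C'=\bot$, and both are $\pi_2\bp\pi_2$ if $B=B'=\bot$.

In the remaining case, both factors of the domain lie in $\K_0$. So do $A$
and $A'$, and so do $\hat A=A\bp A'$, $\hat B=B\bp B'$ and
$\hat C=C\bp C'$. We must compare two algebra maps on the ideal
\[ \Bigl(\bigl(\ol{\hat A}\otimes1\bigr)\oplus
   \bigl(1\otimes\ol{\hat B}\bigr)\oplus
   \bigl(\ol{\hat A}\otimes\ol{\hat B}\bigr)\Bigr)\otimes\ol{\hat C}. \]

Restricting to the first summand corresponds to composing with $\pi_1\bp1$
in $\K$. The left side becomes zero by~\eqref{eq:three}. The right side
becomes the cotensor of $(\pi_1\bp1)\delta_{A,B,C}$ and
$(\pi_1\bp1)\delta_{A',B',C'}$. One of $C,C'$ is not $\bot$, so one of these
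factors is zero.

Restricting to the second summand corresponds to composing with
$\pi_2\bp1$. By~\eqref{eq:three}, both sides become $\pi_2\bp\pi_2$.

Both algebra maps vanish on the third summand. On the left,
\eqref{eq:theta} takes this summand into the square of the augmentation
ideal. The next algebra map lands in a cotensor of two objects of $\K_0$,
where that square is zero. On the right, the algebra map corresponding to
$\med$ already kills $\ol{\hat A}\otimes\ol{\hat B}$. If $B,B'\in\K_0$, this
is again because it lands in a cotensor of two objects of $\K_0$. If, say,
$B'=\bot$, it is because $\med=\iota_1\wedge1$ and
$\iota_1\colon A\to\hat A$ is zero.
\end{proof}

\begin{thm}\label{thm:two}
There is a category with finite products and coproducts on which two
different natural transformations $\delta$ satisfy the axioms of a CLDC.
\end{thm}

\begin{proof}
The category $\tot\Omega_\K$, with its products and coproducts, is defined
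without reference to the distributor of $\K$. By Lemmas~\ref{lem:K}
and~\ref{lem:graded} and Theorem~\ref{thm:total}, each choice of $q$ makes
it a CLDC.

Let $A=k[t]/(t^2)$. Let $G=(\N,\phi)$, where $\phi(0)=\bot$, $\phi(1)=A$,
and $\phi(n)=\top$ for $n\ge2$. This family has a unique graded commutative
monoid structure. The distributor at $G,G,G$ is a map of $\N^3$-graded
objects, and its component in degree $(1,1,1)$ is $\delta^q_{A,A,A}$.
By~\eqref{eq:theta}, this sends $(t\otimes t)\otimes t$ to
$t\otimes(t\otimes t)\ne0$ for one choice of $q$, and to $0$ for the other.
\end{proof}

This category is not concrete, which completes the proof of
Theorem~\ref{thm:main}.

\begin{rmk}
Concreteness is sufficient for uniqueness of the distributor. We do not know
an intrinsic condition that is both necessary and sufficient.
\end{rmk}

\end{document}
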